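\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}

\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\og}{\overline g}
\newcommand{\oh}{\overline h}
\newcommand{\oG}{\overline G}
\newcommand{\eps}{\varepsilon}
\def\d{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\title{Triality and the $D_4$ double ramification hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Du Crest de Villeneuve and Rossi computed the double ramification hierarchy of the $D_4$ Dubrovin-Saito cohomological field theory, together with its quantization, and showed that in normal coordinates it is the $D_4$ Drinfeld-Sokolov hierarchy. We give a short proof of these results. Homogeneity and triality determine two of the two-point functions up to one constant, which is found in genus $1$, and these two functions determine the whole hierarchy. The explicit classical and quantum Hamiltonians then follow from a few linear equations, which we solve by hand.
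\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The $D_4$ Dubrovin-Saito cohomological field theory (CohFT) is obtained by Givental-Teleman reconstruction \cite{Tel12,Mil14} from the Frobenius manifold of the singularity $x^3+xy^2$. It is isomorphic to the Fan-Jarvis-Ruan-Witten theory of this singularity with group $\mbZ/3\mbZ$ \cite{FFJMR10}. Two integrable systems are attached to it. The Dubrovin-Zhang (DZ) hierarchy \cite{DZ01,BPS12} governs its descendant potential and is the $D_4$ Drinfeld-Sokolov hierarchy \cite{GM05,FGM10}. The double ramification (DR) hierarchy \cite{Bur15} is defined by other intersection numbers and comes with a quantization \cite{BR16b}.

In \cite{CR18} du Crest de Villeneuve and Rossi found the classical and quantum DR hierarchies explicitly, and proved that the classical one, written in normal coordinates, is the DZ hierarchy. They impose the DR recursion on a general polynomial Hamiltonian of the right weight and report the solution of the resulting system. They then compute the residue of $L^{13/6}$ and the first Poisson bracket for the Drinfeld-Sokolov Lax operator $L$, compare the outcomes, and apply a reconstruction theorem of \cite{BG16}. The DR/DZ equivalence has since been proved in general \cite{BLS24,BSS25}, through relations among tautological classes in all genera. Those proofs do not compute the Hamiltonians.

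In this paper we prove the theorems of \cite{CR18} without using any of these computations or equivalence results. Triality splits the plane spanned by the two primary fields of degree $\frac13$ into eigenlines $\mbC e_+$ and $\mbC e_-$. The two-point function of $e_+$ with itself has room for only two monomials, one of genus $0$ and one of genus $1$, and the same holds for $e_-$. So these two functions are the same in the DR and DZ hierarchies. By tau-symmetry they close up into two explicit evolutionary systems, and all other flows are determined by commuting with these. This is the whole proof of the equivalence (Theorem \ref{thm:equivalence}). It needs no Lax operator and no intersection number of genus greater than $1$.

The explicit Hamiltonians (Theorems \ref{thm:classical} and \ref{thm:quantum}) are not needed for the equivalence. We find them afterwards as conserved quantities of a flow that is already known. This is a linear problem, small enough to be solved in the text.

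We take as known the existence of the DZ hierarchy and, as in \cite{CR18}, its identification with the Drinfeld-Sokolov hierarchy. We also use standard properties of the DR hierarchy of an arbitrary CohFT, which are listed in Sections \ref{sec:DR} and \ref{sec:qDR}.

Several ideas come from earlier work. Our two equations are Hirota equations of degree six, and such equations for $D_4$ go back to Kac and Wakimoto \cite{KW89}; see also \cite[Section 4.2.4]{CCY18}. The symmetries of the CohFT were used for folding in \cite{LRZ15,CR18}. The strategy of identifying a DR hierarchy from homogeneity, a few integrals and commutativity was applied to KP in \cite{BRZ24} and to 2D-Toda in \cite{Ros26}. Uniqueness statements like Lemma \ref{lem:symmetries} appear in \cite{LZ06,DLZ18}, and uniqueness of the bracket in \cite[Section 6]{BPS12}; we include proofs of both. The contribution here is the observation that triality forces the two equations on both hierarchies and that they suffice, together with the resulting derivation of the Hamiltonians.

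\section{Drinfeld-Sokolov $D_4$ hierarchy and triality}

\subsection{$D_4$ Dubrovin-Saito CohFT}

The phase space $V$ has a basis $e_1,\ldots,e_4$ of degrees $0,\frac13,\frac23,\frac13$, where $e_1$ is the unit. The class $c_{g,n}(\otimes_i e_{\alpha_i})$ has complex degree $\frac23(g-1)+\sum_i\deg e_{\alpha_i}$. We replace the coordinates $u^1,\ldots,u^4$ of \cite{CR18} by
\begin{equation}\label{eq:abpq}
a=18u^1,\qquad b=u^3,\qquad p=-3(u^2+i\sqrt3\,u^4),\qquad q=-3(u^2-i\sqrt3\,u^4).
\end{equation}
The Frobenius potential $F$, which is generically semisimple, and the metric $\eta$ become
\begin{equation}\label{eq:F}
1944\,F=\tfrac12a^2b+apq+\tfrac16b(p^3+q^3)+\tfrac16b^3pq+\tfrac1{840}b^7,\qquad
\tfrac12\eta_{\alpha\beta}u^\alpha u^\beta=\tfrac1{108}(ab+pq).
\end{equation}
Repeated Greek indices are summed, and Greek subscripts on $F$ denote partial derivatives. Note that $1944=18\cdot108$ and $e_1=18\frac{\d}{\d a}$. We put $e_+=18\frac{\d}{\d p}$ and $e_-=18\frac{\d}{\d q}$.

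\emph{Triality} is the action of the group $S_3$ generated by $(p,q)\mapsto(e^{2\pi i/3}p,e^{-2\pi i/3}q)$ and $p\leftrightarrow q$. It preserves $F$, the unit and the grading. By uniqueness of the Givental-Teleman reconstruction it preserves the CohFT (see also \cite{LRZ15}).

The genus $1$ data will be expressed through
\begin{equation}\label{eq:xi}
\Theta=\eta^{\mu\nu}F_{\mu\nu}=\frac29a+\frac1{54}b^3,\qquad
\xi=\frac1{24}\eta^{\mu\nu}\frac{\d\Theta}{\d u^\mu}\frac{\d}{\d u^\nu}=\frac{\d}{\d b}+\frac{b^2}4\frac{\d}{\d a}.
\end{equation}

\subsection{Tau structure}

We write $\d=\d_x$ and $u^\alpha_k=\d^ku^\alpha$, and likewise $a_k,b_k,p_k,q_k$. Differential polynomials have a \emph{degree}, with $\deg u^\alpha_k=k$ and $\deg\eps=-1$, and a \emph{weight}, with
\[
|a_k|=3,\qquad |p_k|=|q_k|=2,\qquad |b_k|=|\eps^2|=1.
\]
The local functional $\overline f=\int f\,dx$ is the class of $f$ modulo constants and the image of $\d$.

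A tau-symmetric Hamiltonian hierarchy \cite[Section 3]{BDGR18} has a Hamiltonian operator $K$ and commuting flows $\d_I$ of degree $1$, where $I=(\alpha,d)$, $d\ge0$, and $\d_{1,0}=\d$. It also has two-point functions $\Omega_{I;J}=\Omega_{J;I}$. These are differential polynomials of degree $0$ without constant term, and $\d_I\Omega_{J;L}$ is symmetric in $I,J,L$. With $h_{\alpha,d}=\Omega_{\alpha,d+1;1,0}$, the functional $\oh_{\alpha,d}$ is the Hamiltonian of $\d_{\alpha,d}$ for $d\geq0$ and a Casimir for $d=-1$. The \emph{normal coordinates} are $w^\alpha=\eta^{\alpha\mu}h_{\mu,-1}$.

We call the hierarchy \emph{admissible} if, in normal coordinates,
\begin{itemize}
\item[(a)] at $\eps=0$ it is the principal hierarchy of $F$ with its usual tau structure, so that in particular $\Omega_{\alpha,0;\beta,0}|_{\eps=0}=F_{\alpha\beta}$;
\item[(b)] the functions $\Omega_{\alpha,d;\beta,e}$ are even in $\eps$, have weight $7+3(d+e)-|u^\alpha|-|u^\beta|$, and are equivariant under triality.
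\end{itemize}
Since all variables have positive weight, these functions are polynomials.

For the rest of this section $a,b,p,q$ denote the combinations \eqref{eq:abpq} of the normal coordinates. We omit the index $d$ when it is $0$. Thus $\d_\pm$ are the primary flows of $e_\pm$, and
\[
6\Omega_{11}=b,\qquad 6\Omega_{1+}=q,\qquad 6\Omega_{1-}=p.
\]

\begin{lemma}\label{lem:triality}
For every admissible hierarchy there is a constant $\kappa$ such that
\begin{equation}\label{eq:key}
6\Omega_{++}=bp+\kappa\eps^2p_2,\qquad 6\Omega_{--}=bq+\kappa\eps^2q_2.
\end{equation}
\end{lemma}

\begin{proof}
The function $\Omega_{++}$ has degree $0$ and weight $3$, and it transforms like $p$ under $\mbZ_3\subset S_3$. The only such monomials are $bp$ and $\eps^2p_2$. The coefficient of $bp$ is read from \eqref{eq:F}. Exchanging $p$ and $q$ gives the second equation.
\end{proof}

\subsection{Dubrovin-Zhang hierarchy}

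Let $\cF=\sum_g\eps^{2g}\cF_g(t^*_*)$ be the descendant potential of the CohFT, and let $x=t^1_0$. The DZ hierarchy \cite{DZ01,BPS12} is a tau-symmetric Hamiltonian deformation of the principal hierarchy. Its two-point functions express the second derivatives of $\cF$:
\begin{equation}\label{eq:DZ}
\frac{\d^2\cF}{\d t^\alpha_d\d t^\beta_e}=\Omega_{\alpha,d;\beta,e}(w^*_*;\eps)\qquad\text{for}\qquad w^\alpha=\eta^{\alpha\mu}\frac{\d^2\cF}{\d t^\mu_0\d t^1_0}.
\end{equation}
By \cite{GM05,FGM10} (see also \cite{LRZ15}) it is the $D_4$ Drinfeld-Sokolov hierarchy.

\begin{proposition}\label{prop:DZ}
The DZ hierarchy is admissible and has $\kappa=1$.
\end{proposition}

\begin{proof}
By the string equation, $w^\alpha|_{t=0}=0$ and $w^\alpha_k=\delta^\alpha_1\delta_{k,1}+t^\alpha_k+O(t^2)+O(\eps^2)$. Hence \eqref{eq:DZ} determines the two-point functions, and they inherit the symmetries of $\cF$. Now $\cF$ is invariant under triality. It is also homogeneous of weight $7$ if $t^\alpha_d$ has weight $|u^\alpha|-3d$ and $\eps^2$ has weight $7$. In this grading $\d$ has weight $-3$, so on monomials of degree $0$ it agrees with $|\cdot|$. This proves admissibility.

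The primary genus $1$ correlators vanish for dimension reasons. The topological recursion relations in genus $1$ and genus $0$ \cite{Wit91} therefore give, at $t^*_{>0}=0$,
\[
\frac{\d\cF_1}{\d t^\alpha_2}=\frac{\eta^{\mu\nu}}{24}\frac{\d^3\cF_0}{\d t^\alpha_1\d t^\mu_0\d t^\nu_0}=\frac{\eta^{\mu\nu}}{24}F_{\alpha\beta}\eta^{\beta\gamma}F_{\gamma\mu\nu}=\xi(F_\alpha).
\]
So $\langle\tau_2(e_+)\tau_0(e_+)^2\rangle_1=18^3/1944=3$. Use the basis $e_1,e_+,e_-,e_3$ for the times. The coefficient of $\eps^2t_2^+$ in the first equation of \eqref{eq:key} then gives $6\cdot3=18\kappa$.
\end{proof}

For $\tau=e^{\cF/\eps^2}$, equations \eqref{eq:key} are the Hirota equations $(D_\pm^2-\eps^2D_x^3D_\mp)\,\tau\cdot\tau=0$.

\subsection{Uniqueness of the hierarchy}

Take an admissible hierarchy with $\kappa=1$ and set
\[
M=\eps^2\d^2+b,\qquad y=6\Omega_{+-}=a+\tfrac16b^3+O(\eps^2).
\]
Since $y$ is invariant of weight $3$, the difference $y-a$ is a differential polynomial in $b$ alone. So $y,b,p,q$ are coordinates. In them, \eqref{eq:key} and the symmetry of $\d_I\Omega_{J;L}$ give
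\begin{equation}\label{eq:flows}
\begin{aligned}
\d_+b&=q_1,&\quad \d_+p&=y_1,&\quad \d_+q&=\d Mp,&\quad \d_+y&=\d_-(Mp)=pp_1+M\d Mq,\\
\d_-b&=p_1,& \d_-q&=y_1,& \d_-p&=\d Mq,& \d_-y&=\d_+(Mq)=qq_1+M\d Mp.
\end{aligned}
\end{equation}
Nothing in these two flows is unknown. The next lemma will show that they determine the others.

\begin{lemma}\label{lem:symmetries}
Let $\d_tv^i=\lambda_i(v)v^i_1$ be an analytic diagonal system on a domain where the $\lambda_i$ are pairwise distinct and $\d\lambda_i/\d v^i\ne0$ for all $i$. Let $X$ be an evolutionary vector field whose components $X^i$ are polynomials of degree $m\ge2$ in the $v^j_k$, $k\geq1$, with analytic coefficients, where $\deg v^j_k=k$. If $X$ commutes with $\d_t$, then $X=0$.
\end{lemma}

\begin{proof}
Commutativity means that
\begin{equation}\label{eq:sym}
(\d_t-\lambda_i\d)X^i=v^i_1\sum_j\frac{\d\lambda_i}{\d v^j}X^j.
\end{equation}
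Suppose $X\neq0$. Let $n$ be the least number of factors $v^j_k$, $k\ge1$, in a monomial of $X$, and choose $i$ such that the part $Y$ of $X^i$ with $n$ such factors is nonzero. The terms of \eqref{eq:sym} with $n$ factors give
\[
\sum_j\sum_{k\ge1}(\lambda_j-\lambda_i)\,v^j_{k+1}\frac{\d Y}{\d v^j_k}=0.
\]
If $Y$ contained derivatives of some $v^j$ with $j\ne i$, the highest one would give a term that cannot cancel. So $Y$ contains derivatives of $v^i$ only.

Now set $v^j_k=0$ for all $j\ne i$ and $k\ge1$. This is compatible with $\d$ and $\d_t$, and $X^i$ remains nonzero. For $j\ne i$ we get $(\d_t-\lambda_j\d)X^j=0$. Looking at the highest derivative of $v^i$ as before, we find that $X^j$ becomes $0$. In the local coordinate $s=\lambda_i$, with the other $v^j$ as parameters, we are left with the equation $\d_ts=ss_1$ and a nonzero $Z=X(s)$ of degree $m$ satisfying $(\d_t-s\d)Z=s_1Z$.

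The derivation $\d_t-s\d$ kills $s$ and sends $s_1$ to $s_1^2$. For $k\ge2$ it sends $s_k$ to $(k+1)s_1s_k$ plus products of two derivatives of order at least $2$. Take a monomial $\prod_{k\geq1} s_k^{n_k}$ of $Z$ with $\sum_{k\ge2}n_k$ minimal. Comparing the coefficients of $s_1\prod s_k^{n_k}$ gives $n_1+\sum_{k\ge2}(k+1)n_k=1$. But the left-hand side is at least $m\ge2$.
\end{proof}

\begin{theorem}\label{thm:unique}
Any two admissible hierarchies with $\kappa=1$ have the same flows, two-point functions and Hamiltonian operator in normal coordinates.
\end{theorem}

\begin{proof}
Write each hierarchy in its own coordinates $y,b,p,q$. The two then have the same dispersionless limit and the same flows \eqref{eq:flows}.

We first check that Lemma \ref{lem:symmetries} applies. Take canonical coordinates $v^i$ near a semisimple point with $p\ne0$. At $\eps=0$ we have $\d_\pm v^i=\lambda_i^\pm v^i_1$. Fix $i$ and denote $\d/\d v^i$ by a dot. From \eqref{eq:flows},
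\[
(\dot b,\dot p,\dot q,\dot y)=\dot b\,(1,\lambda_i^-,\lambda_i^+,\lambda_i^+\lambda_i^-).
\]
These four vectors are linearly independent, so $\dot b\ne0$ and the four pairs $(\lambda_i^+,\lambda_i^-)$ are distinct. The equations for $\d_+q$ and $\d_-p$ now give
\[
(\lambda_i^+)^2=p+b\lambda_i^-,\qquad(\lambda_i^-)^2=q+b\lambda_i^+.
\]
If $\dot\lambda_i^+=\dot\lambda_i^-=0$ at our point, differentiating gives $2\dot b\lambda_i^\pm=0$ and hence $p=0$, a contradiction. So a generic linear combination of $\d_+$ and $\d_-$, taken at $\eps=0$, satisfies the hypotheses of the lemma near that point.

Suppose that the two flows $\d_I$ differ by $\eps^kX+O(\eps^{k+1})$, where $k\ge1$. Then $X$ is polynomial of degree $k+1$ and commutes with $\d_\pm|_{\eps=0}$, so $X=0$. Thus all flows agree. Since $6\d^2\Omega_{I;J}=\d_I\d_Jb$, all two-point functions agree. In particular the normal coordinates and the Hamiltonians agree.

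Finally, suppose that the Hamiltonian operators in normal coordinates differ. Let $E=\sum_{j\le m}E_j\d^j$, with $E_m\ne0$, be the lowest $\eps$-coefficient of their difference. It annihilates the gradients of all $h_{\beta,d}|_{\eps=0}$, and hence the matrix
\[
\Psi_{\alpha\beta}=\sum_{d\ge-1}z^{d+1}\frac{\d h_{\beta,d}}{\d w^\alpha}\Big|_{\eps=0}=\eta_{\alpha\beta}+O(z).
\]
The recursion defining the principal hierarchy reads $\d\Psi=zW\Psi$, where $W_\alpha^\mu=\eta^{\mu\nu}F_{\alpha\nu\gamma}w^\gamma_1$. So $(E\Psi)\Psi^{-1}$ is a polynomial in $z$ whose coefficient of $z^m$ is $E_mW^m$. As $W$ is the identity for $w_1^\gamma=\delta^\gamma_1$, we have $\det W\ne0$. Hence $E_m=0$, a contradiction.
\end{proof}

\section{Classical double ramification hierarchy of type $D_4$}

\subsection{Double ramification hierarchy}\label{sec:DR}

We recall some general facts from \cite{Bur15,BR16a,BDGR18}. The DR hierarchy of a CohFT has coordinates $u^\alpha$, Hamiltonian operator $\eta^{\alpha\beta}\d$, and Hamiltonian densities $g_{\alpha,d}$ of degree $0$ which are even in $\eps$. It is tau-symmetric with $h_{\alpha,d}=\delta\og_{\alpha,d+1}/\delta u^1$, and at $\eps=0$ it is the principal hierarchy. Let $D=\eps\frac{\d}{\d\eps}+\sum_ku^\alpha_k\frac{\d}{\d u^\alpha_k}$. The densities are recovered from $\og_{1,1}$ by
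\begin{equation}\label{eq:recursion}
\d(D-1)g_{\alpha,d+1}=\{g_{\alpha,d},\og_{1,1}\},\qquad g_{\alpha,-1}=\eta_{\alpha\mu}u^\mu.
\end{equation}
There is a local functional $\og$ such that
\begin{equation}\label{eq:g}
\og_{\alpha,0}=\frac{\d\og}{\d u^\alpha},\qquad \og_{1,1}=(D-2)\og,\qquad\text{and}\qquad \og_{1,0}=\int\tfrac12\eta_{\alpha\beta}u^\alpha u^\beta dx.
\end{equation}
Its genus $1$ part is computed in \cite[Section 8]{BDGR18}. With $\xi$ as in \eqref{eq:xi},
\begin{equation}\label{eq:genus1}
\og=\int\Big(F-\frac{\eps^2}2\,\xi(F_{\alpha\beta})\,u^\alpha_1u^\beta_1\Big)dx+O(\eps^4).
\end{equation}
The coefficients of $g_{\alpha,d}$ and $\og$ are integrals of the classes $c_{g,n}$ against classes that do not depend on the CohFT. In our case, therefore, $g_{\alpha,d}$ is equivariant under triality and has weight $7+3d-|u^\alpha|$, while $\og$ is invariant of weight $7$.

\subsection{Equivalence with the Drinfeld-Sokolov hierarchy}

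From now on $a,b,p,q$ are the combinations \eqref{eq:abpq} of the DR coordinates $u^\alpha$. By weight and equivariance, passing to normal coordinates changes only $a$. We put $H_+=1944\,\d\og/\d p=108\,\og_{+,0}$, so that
\begin{equation}\label{eq:Ham}
\d_+(a,b,p,q)=\d\Big(\frac{\delta H_+}{\delta b},\frac{\delta H_+}{\delta a},\frac{\delta H_+}{\delta q},\frac{\delta H_+}{\delta p}\Big).
\end{equation}

\begin{theorem}[{\cite[Corollary 2.3]{CR18}}]\label{thm:equivalence}
In normal coordinates, the DR hierarchy of the $D_4$ Dubrovin-Saito CohFT has the same flows, Hamiltonian operator and tau structure as the DZ hierarchy. It is therefore the $D_4$ Drinfeld-Sokolov hierarchy.
\end{theorem}

\begin{proof}
The DR hierarchy is admissible by Section \ref{sec:DR}. By \eqref{eq:F}, \eqref{eq:xi} and \eqref{eq:genus1}, the coefficient of $\eps^2$ in $1944\,\og$ is
\begin{equation}\label{eq:g1}
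-\int\Big(\tfrac12a_1^2+\tfrac12(pp_1^2+qq_1^2)+\tfrac14b^2a_1b_1+\cdots\Big)dx.
\end{equation}
The omitted terms do not contain $a$ and are at most quadratic in $p,q$. So $H_+$ contains $-\frac12\eps^2p_1^2$, and the coefficient of $\eps^2p_3$ in $\d_+q=6\d\Omega_{++}$ is $1$. Thus $\kappa=1$, and we conclude by Proposition \ref{prop:DZ} and Theorem \ref{thm:unique}.
\end{proof}

\subsection{Explicit Hamiltonian}

In this subsection we set $\eps=1$. It is restored by attaching one $\eps$ to each $x$-derivative in an expression of degree $0$. Products of operators are compositions, and $f_x=\d(f)$. For a differential polynomial $f$ in $b$ we write $f'=\sum_k\frac{\d f}{\d b_k}\d^k$.

\begin{theorem}[{\cite[Theorem 2.2]{CR18}}]\label{thm:classical}
The DR hierarchy of the $D_4$ Dubrovin-Saito CohFT is given by the operator $\eta^{\alpha\beta}\d$ and the recursion \eqref{eq:recursion}, where $H=1944\,\og_{1,1}$ is
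\begin{equation}\label{eq:H}
H=\int\Big(\tfrac12a^2b-a_1^2+apq+\tfrac13b(p^3+q^3)-\tfrac32(pp_1^2+qq_1^2)+a_2S+p\,Tq+U\Big)dx,
\end{equation}
with
\begin{align*}
S={}&\tfrac13b^3+\tfrac34b_1^2+2bb_2+\tfrac{13}{14}b_4,\\
T={}&\tfrac{27}{14}\d^6+\tfrac92\d^2b\d^2+\d\big(\tfrac{15}2b_2+3b^2\big)\d+\tfrac52b_4+4bb_2+2b_1^2+\tfrac12b^3,\\
U={}&\tfrac1{168}b^7-\tfrac34b^4b_1^2+\tfrac74b^3b_2^2-2b^2b_3^2+\tfrac98bb_4^2-\tfrac14b_5^2
-\tfrac{45}8b_2b_3^2+\tfrac{13}3bb_2^3+4b_1^2b_2^2-\tfrac{35}{24}bb_1^4.
\end{align*}
\end{theorem}

Substituting \eqref{eq:abpq} and integrating by parts turns this into the expression printed in \cite{CR18}.

\begin{proof}
\emph{The flow $\d_+$.} Write $y=a+R$, where $R=\frac16b^3+r_1b_1^2+r_2bb_2+r_3b_4$ by weight. Comparing \eqref{eq:flows} with \eqref{eq:Ham} gives
\begin{equation}\label{eq:H+}
H_+=\int\big(q(a+R)+\tfrac12p\,Mp\big)dx,
\end{equation}
since triality excludes terms in $b$ alone. The equation for $\d_+y$ in \eqref{eq:flows} becomes $R'\d+\d(R')^*=M\d M$, where $*$ is the formal adjoint. Its coefficients of $\d^5$, $b\d^3$ and $b_3$ give $2r_3=1$, $2r_2=2$ and $2r_2-2r_1=1$. Hence
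\[
R=\tfrac16b^3+\tfrac12b_1^2+bb_2+\tfrac12b_4,\qquad R'=(R')^*=\tfrac12\d^4+\d b\d+b_2+\tfrac12b^2,
\]
and
\[
\d_+a=pp_1+\d R'q,\qquad\d_+b=q_1,\qquad\d_+p=a_1+R_x,\qquad\d_+q=\d Mp.
\]

\emph{The shape of $H$.} Disregarding $b$ and derivatives, a $\mbZ_3$-invariant monomial of weight $7$ is of type $a^2$, $apq$, $p^3$, $q^3$, $a$, $pq$ or $1$. The first four types occur only in genus $0$ and $1$, and they are read from \eqref{eq:F}, \eqref{eq:g} and \eqref{eq:g1}. The terms of type $a$ are $\int af\,dx$, with $f$ a differential polynomial in $b$ of weight $4$. By \eqref{eq:g} we have $\d H/\d a=\int(ab+pq)dx$, so $f$ is a total derivative. In weight $4$ the total derivatives are spanned by the second derivatives of $b^3$, $b_1^2$, $bb_2$ and $b_4$. Thus $H$ has the form \eqref{eq:H}, with $U$ depending only on $b$ and
\[
S=\tfrac13b^3+\rho_1b_1^2+\rho_2bb_2+\rho_3b_4,\qquad
T=\tau_3\d^6+\tau_2\d^2b\d^2+\d(\tau_1b_2+\tau_0b^2)\d+T(1).
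\]
Here the coefficient $\frac13$ comes from \eqref{eq:g1}, and $T$ is self-adjoint by the symmetry $p\leftrightarrow q$.

\emph{The equations.} Put $N=2\d^2+b$ and $C(p)=bp^2+\frac32p_1^2+3pp_2$. Then
\[
\frac{\delta H}{\delta a}=Na+pq+S_{xx},\qquad\frac{\delta H}{\delta p}=aq+C(p)+Tq,\qquad\frac{\delta H}{\delta q}=ap+C(q)+Tp.
\]
The terms of types $aq$, $pq^2$, $p^2$ and $q$ in the conservation law $\d_+H=0$ give, respectively,
\begin{gather}
\d\circ T=N\d R'+\d^2S'\d+R_x\qquad\text{(as operators)},\label{eq:A}\\
(\d_+T)q=M\d C(q)-q\,\d R'q,\label{eq:B}\\
\int\big(S_{xx}pp_1+C(p)R_x+(Tp)(\d Mp)\big)dx=0,\label{eq:C}\\
\d\,\frac{\delta\overline U}{\delta b}=T(R_x)-R'(S_{xxx}).\label{eq:D}
\end{gather}

\emph{Determination of $S$ and $T$.} Applying \eqref{eq:A} to the function $1$ gives $T(1)_x=N(b_3+bb_1)+R_x$. So $T(1)=\frac52b_4+4bb_2+2b_1^2+\frac12b^3$. The coefficients of $\d^7$, $b\d^5$, $b_1\d^4$, $b_4\d$ and $b^2\d^3$ in \eqref{eq:A} give
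\[
\tau_3=1+\rho_3,\qquad\tau_2=\tfrac52+\rho_2,\qquad3\tau_2=8+2\rho_1+2\rho_2,\qquad\tau_1+\tfrac52=8+\rho_2,\qquad\tau_0=3.
\]
The coefficient of $q_1q_4$ in \eqref{eq:B} gives $\tau_1+\tau_2=12$. Therefore $\rho_2=2$, $\rho_1=\frac34$, $\tau_2=\frac92$ and $\tau_1=\frac{15}2$.

The part of the integrand of \eqref{eq:C} that is linear in $b$ is the derivative of an expression linear in $b$ and quadratic in $p$. So it vanishes for $p=e^x$, $b=e^{-2x}$. This reads
\[
64\rho_3-72-\tau_3+(\tau_2-4\tau_1+40)=0,
\]
whence $\rho_3=\frac{13}{14}$ and $\tau_3=\frac{27}{14}$.

\emph{Determination of $U$.} Integrating by parts, we may assume that the highest derivative in each monomial of $U$ occurs at least twice. In weight $7$ this leaves the ten monomials of the statement. To find the terms of \eqref{eq:D} that are linear in the $b_k$, $k\geq1$, we treat $b$ as a constant inside the operators. Then $R'=\frac12M^2$, and $T-\d^2S'=NR'$ by \eqref{eq:A}. So these terms on the right-hand side are
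\[
\tfrac14NM^4b_1=\tfrac14\big(2b_{11}+9bb_9+16b^2b_7+14b^3b_5+6b^4b_3+b^5b_1\big).
\]
On the left-hand side $b^7$ contributes $42b^5b_1$, and $b^{5-k}b_k^2$ contributes $2(-1)^kb^{5-k}b_{2k+1}$ for $1\leq k\le5$. This gives the first six coefficients of $U$.

Write the rest of $U$ as $c_1b_2b_3^2+c_2bb_2^3+c_3b_1^2b_2^2+c_4bb_1^4$. We have
\begin{align*}
R_x&=\tfrac12b_5+bb_3+2b_1b_2+\tfrac12b^2b_1,\\
S_{xxx}&=\tfrac{13}{14}b_7+2bb_5+\tfrac{15}2b_1b_4+\tfrac{25}2b_2b_3+\tfrac13(b^3)_{xxx}.
\end{align*}
The Leibniz rule gives four more coefficients of \eqref{eq:D}. In the last two columns below, successive summands come from the parts of the operator that are constant, linear and quadratic in $b$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
&\d(\delta\overline U/\delta b)&T(R_x)&R'(S_{xxx})\\ \hline
b_2b_7&\frac{45}2-2c_1&\frac{783}{14}+6&\frac{109}4+\frac{13}{14}\\
bb_2b_5&48+6c_2&\frac{81}2+84+2&21+\frac{63}2\\
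b_1^2b_5&48+2c_3&\frac{81}2+45+1&21+\frac{19}2\\
bb_1^2b_3&63-12c_4&0+\frac{177}2+20&0+28
\end{array}
\]
Hence $c_1=-\frac{45}8$, $c_2=\frac{13}3$, $c_3=4$ and $c_4=-\frac{35}{24}$.
\end{proof}

The normal coordinates can now be read off. By \eqref{eq:g} we have $18w^1=\frac{\d}{\d b}(D-1)^{-1}\frac{\delta H}{\delta a}$. Restoring $\eps$, we get
\[
w^1=u^1+\frac{\eps^2}{72}\d^2\big((u^3)^2\big)+\frac{\eps^4}{45}u^3_4,\qquad w^\alpha=u^\alpha\quad(\alpha=2,3,4).
\]

\subsection{$B_3$ and $G_2$ hierarchies}

The folded cases follow in the same way as in \cite{CR18}. The invariant subspaces $p=q$ and $p=q=0$ carry partial CohFTs \cite{LRZ15}, whose DR Hamiltonians are by definition the restrictions of those above. By Theorem \ref{thm:equivalence}, their DR hierarchies are equivalent to the corresponding restrictions of the DZ hierarchy. These are the $B_3$ and $G_2$ Drinfeld-Sokolov hierarchies \cite{LRZ15}.

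\section{Quantum double ramification hierarchy of type $D_4$}

\subsection{Quantum double ramification hierarchy}\label{sec:qDR}

We recall the following from \cite{BR16b,BDGR20}. Write $u^\alpha=\sum_{k\in\mbZ}\hat u^\alpha_ke^{ikx}$, so that a local functional is the constant Fourier coefficient of its density. The commutator $[\cdot,\cdot]$ is that of the product
\begin{equation}\label{eq:star}
f\star g=f\exp\bigg(\sum_{k>0}i\hbar k\,\eta^{\alpha\beta}\overleftarrow{\frac{\d}{\d\hat u^\alpha_k}}\,\overrightarrow{\frac{\d}{\d\hat u^\beta_{-k}}}\bigg)g.
\end{equation}
We call the terms of order one and two in this exponential single and double contractions. The quantum densities $G_{\alpha,d}=g_{\alpha,d}+O(\hbar)$ are differential polynomials whose integrals commute. After adding $2\hbar\frac{\d}{\d\hbar}$ to $D$, they satisfy
\begin{equation}\label{eq:qrecursion}
\d(D-1)G_{\alpha,d+1}=\frac1\hbar[G_{\alpha,d},\oG_{1,1}],\qquad G_{\alpha,-1}=\eta_{\alpha\mu}u^\mu.
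\end{equation}
If the primary genus $1$ correlators vanish, as they do here, then \cite[Theorem 3.1]{BDGR20} states that
\begin{equation}\label{eq:qgenus1}
\oG_{1,1}=\og_{1,1}+(D-2)\,i\hbar\int\Big(\frac1{48}\frac{\d^2\Theta}{\d u^\alpha\d u^\beta}u^\alpha_1u^\beta_1-\frac\Theta{24}\Big)dx+O(\hbar\eps^2)+O(\hbar^2).
\end{equation}
In our case $G_{\alpha,d}$ is equivariant under triality and has weight $7+3d-|u^\alpha|$, where $|\hbar|=4$.

\subsection{Explicit quantum Hamiltonian}

\begin{theorem}[{\cite[Theorem 3.2]{CR18}}]\label{thm:quantum}
The quantum DR hierarchy of the $D_4$ Dubrovin-Saito CohFT is given by \eqref{eq:qrecursion}, where
\[
\oG_{1,1}=\og_{1,1}+i\hbar\int\Big[-\frac a{108}-\frac{b^3}{432}+\frac{bb_1^2}{144}-\frac{\eps^2}{540}\big(b^2-5b_1^2+4b_2^2\big)-\frac{13\,\eps^4}{9072}\,b\Big]dx.
\]
\end{theorem}

\begin{proof}
The first three terms come from \eqref{eq:xi} and \eqref{eq:qgenus1}. By weight and triality, the rest of $\oG_{1,1}-\og_{1,1}$ is
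\[
i\hbar\Big(\frac{\eps^2}2\sum_{m\in\mbZ}z(m)\,\hat b_m\hat b_{-m}+\gamma\eps^4\int b\,dx\Big),
\]
with $z$ an even polynomial and $\gamma$ a constant. For the same reasons $\oG_{+,0}=\og_{+,0}$, and $G_{1,0}-g_{1,0}$ is a constant. Note that linear local functionals have no contractions, and quadratic ones have no double contractions.

\emph{Determination of $z$.} Fix $m>0$ and take the coefficient of $(108\,i\hbar)^2\eps^2\,\hat b_m\hat q_{-m}$ in $[H_+,1944\,\oG_{1,1}]=0$. The single contraction with the term $qa$ of \eqref{eq:H+} contributes $18mz(m)$. A double contraction joins cubic terms of $H_+$ and $H$ along modes $k,l>0$ with $k+l=m$. It contributes $\frac12kl$ times the product of their third derivatives, with a minus sign if it occurs in $H\star H_+$. With $Q=k^2+kl+l^2$, the possibilities are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{term of }H_+&\text{term of }H&\text{occurs in}&\text{product}\\ \hline
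\eps^2q(bb_2+\frac12b_1^2)&\frac12a^2b&H_+\star H&-Q\\
\eps^2q(bb_2+\frac12b_1^2)&apq&H\star H_+&-2Q\\
\frac12bp^2&-\frac32\eps^2qq_1^2&H\star H_+&-3Q
\end{array}
\]
The factor $2$ in the second row counts the two orders of the contracted fields. Since $Q=m^2-kl$, we obtain
\[
18mz(m)=-2\sum_{k+l=m}kl(m^2-kl)=-2\Big(m^2\,\frac{m^3-m}6-\frac{m^5-m}{30}\Big).
\]
So $z(m)=-\frac1{270}(1-5m^2+4m^4)$, as claimed.

\emph{Determination of $\gamma$.} Take the coefficient of $\hbar\eps^4\hat b_me^{imx}$, $m>0$, in \eqref{eq:qrecursion} for $(\alpha,d)=(1,0)$. Both sides are polynomials in $m$, and we compare them modulo $m^2$. The left-hand side is $-6\gamma m$.

On the right-hand side, single contractions involve the linear part of $g_{1,0}$. This part consists of derivatives of order at least $2$, so it does not contribute. Double contractions join the quadratic part of $g_{1,0}$ to the cubic part of $\og_{1,1}$. They give $-\frac12\sum_{k+l=m}kl\,P(k,l)$ for a polynomial $P$, and modulo $m^2$ this equals $\frac12\sum_{k=0}^{m-1}k^2P(k,-k)$. By the last equation of \eqref{eq:g}, the second derivative of $g_{1,0}$ in the modes $k,-k$ is $\eta_{\alpha\beta}$ at $u=0$. So $P(k,-k)$ is the coefficient of $\eps^4$ in
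\[
\eta^{\alpha\beta}\frac{\d^3\og_{1,1}}{\d\hat u^\alpha_{-k}\,\d\hat u^\beta_k\,\d\hat b_0}\bigg|_{u=0}.
\]
Only the terms $2a_2bb_2$ and $\frac92bp_2q_2$ of $H$ contribute, and $P(k,-k)=\frac{2\cdot108}{1944}\big(2+\frac92\big)k^4=\frac{13}{18}k^4$. Finally $\sum_{k=0}^{m-1}k^6\equiv\frac m{42}$ modulo $m^2$. Hence $-6\gamma=\frac12\cdot\frac{13}{18}\cdot\frac1{42}$, that is, $\gamma=-\frac{13}{9072}$.
\end{proof}

\begin{thebibliography}{FFJMR10}

\bibitem[BLS24]{BLS24} X. Blot, D. Lewa\'nski, S. Shadrin, \emph{On the strong DR/DZ equivalence conjecture}, arXiv:2405.12334.

\bibitem[BSS25]{BSS25} X. Blot, A. Sauvaget, S. Shadrin, \emph{The master relation for polynomiality and equivalences of integrable systems}, Bull. Lond. Math. Soc. 57 (2025).

\bibitem[Bur15]{Bur15} A. Buryak, \emph{Double ramification cycles and integrable hierarchies}, Comm. Math. Phys. 336 (2015), arXiv:1403.1719.

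\bibitem[BDGR18]{BDGR18} A. Buryak, B. Dubrovin, J. Gu\'er\'e, P. Rossi, \emph{Tau-structure for the double ramification hierarchies}, Comm. Math. Phys. 363 (2018), arXiv:1602.05423.

\bibitem[BDGR20]{BDGR20} A. Buryak, B. Dubrovin, J. Gu\'er\'e, P. Rossi, \emph{Integrable systems of double ramification type}, Int. Math. Res. Not. (2020), arXiv:1609.04059.

\bibitem[BG16]{BG16} A. Buryak, J. Gu\'er\'e, \emph{Towards a description of the double ramification hierarchy for Witten's $r$-spin class}, J. Math. Pures Appl. 106 (2016), arXiv:1507.05882.

\bibitem[BPS12]{BPS12} A. Buryak, H. Posthuma, S. Shadrin, \emph{A polynomial bracket for the Dubrovin-Zhang hierarchies}, J. Differential Geom. 92 (2012), arXiv:1009.5351.

\bibitem[BR16a]{BR16a} A. Buryak, P. Rossi, \emph{Recursion relations for double ramification hierarchies}, Comm. Math. Phys. 342 (2016).

\bibitem[BR16b]{BR16b} A. Buryak, P. Rossi, \emph{Double ramification cycles and quantum integrable systems}, Lett. Math. Phys. 106 (2016).

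\bibitem[BRZ24]{BRZ24} A. Buryak, P. Rossi, D. Zvonkine, \emph{Moduli spaces of residueless meromorphic differentials and the KP hierarchy}, Geom. Topol. 28 (2024).

\bibitem[CCY18]{CCY18} M. Cafasso, A. du Crest de Villeneuve, D. Yang, \emph{Drinfeld-Sokolov hierarchies, tau functions, and generalized Schur polynomials}, SIGMA 14 (2018), arXiv:1709.07309.

\bibitem[CR18]{CR18} A. du Crest de Villeneuve, P. Rossi, \emph{Quantum $D_4$ Drinfeld-Sokolov hierarchy and quantum singularity theory}, arXiv:1812.05858.

\bibitem[DLZ18]{DLZ18} B. Dubrovin, S.-Q. Liu, Y. Zhang, \emph{Bihamiltonian cohomologies and integrable hierarchies II: the tau structures}, Comm. Math. Phys. 361 (2018), arXiv:1701.03222.

\bibitem[DZ01]{DZ01} B. Dubrovin, Y. Zhang, \emph{Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov-Witten invariants}, arXiv:math/0108160.

\bibitem[FFJMR10]{FFJMR10} H. Fan, A. Francis, T. Jarvis, E. Merrell, Y. Ruan, \emph{Witten's $D_4$ integrable hierarchies conjecture}, arXiv:1008.0927.

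\bibitem[FGM10]{FGM10} E. Frenkel, A. Givental, T. Milanov, \emph{Soliton equations, vertex operators, and simple singularities}, Funct. Anal. Other Math. 3 (2010).

\bibitem[GM05]{GM05} A. Givental, T. Milanov, \emph{Simple singularities and integrable hierarchies}, in: The breadth of symplectic and Poisson geometry, Progr. Math. 232, Birkh\"auser, 2005, 173--201.

\bibitem[KW89]{KW89} V. Kac, M. Wakimoto, \emph{Exceptional hierarchies of soliton equations}, Proc. Sympos. Pure Math. 49, Part 1, Amer. Math. Soc., 1989.

\bibitem[LRZ15]{LRZ15} S.-Q. Liu, Y. Ruan, Y. Zhang, \emph{BCFG Drinfeld-Sokolov hierarchies and FJRW-theory}, Invent. Math. 201 (2015), arXiv:1312.7227.

\bibitem[LZ06]{LZ06} S.-Q. Liu, Y. Zhang, \emph{On quasi-triviality and integrability of a class of scalar evolutionary PDEs}, J. Geom. Phys. 57 (2006).

\bibitem[Mil14]{Mil14} T. Milanov, \emph{Analyticity of the total ancestor potential in singularity theory}, Adv. Math. 255 (2014).

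\bibitem[Ros26]{Ros26} P. Rossi, \emph{The double ramification hierarchy of the relative projective line and the 2D-Toda hierarchy}, arXiv:2612.37202.

\bibitem[Tel12]{Tel12} C. Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. 188 (2012).

\bibitem[Wit91]{Wit91} E. Witten, \emph{Two-dimensional gravity and intersection theory on moduli space}, Surveys in Differential Geometry 1 (1991).

\end{thebibliography}

\end{document}
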